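\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[A short proof of commutant lifting]%
{A Short Proof of Commutant Lifting\\ for Commuting Row Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47A13}

\begin{abstract}
Davidson and Le showed that an operator commuting with a commuting row
contraction lifts, with the same norm, to the commutant of the Arveson
dilation. We give a short, self-contained proof which uses no other
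lifting theorem, no non-commutative dilation and no spectral measure.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Sz.-Nagy and Foia\c{s} \cite{SF}, extending work of Sarason \cite{Sar},
proved that an operator in the commutant of a contraction lifts, with no
increase in norm, to the commutant of the minimal isometric dilation.
A row contraction $T=\big[T_1\ \dots\ T_n\big]$ dilates in a similar way
to a row isometry, and the lifting theorem for that dilation is due to
Frazho \cite{Fr} and Popescu \cite{Pop}.

When the $T_i$ commute, there is also a dilation with commuting entries,
constructed by M\"uller and Vasilescu \cite{MV} and Arveson \cite{Arv}.
It is the direct sum of a spherical unitary and some copies of the shift
on the Drury--Arveson space. Ball, Trent and Vinnikov \cite{BTV} proved
commutant lifting when the spherical summand is absent.
The purpose of this note is to give an elementary proof of the general
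result, which is due to Davidson and Le \cite[Theorem~1.1]{DL}.

\begin{thm}[Davidson--Le]\label{CLT}
Let $T=\big[T_1\ \dots\ T_n\big]$ be a commuting row contraction on $\cH$,
with Arveson dilation $\tilde T=\big[\tilde T_1\ \dots\ \tilde T_n\big]$
on $\K\supset\cH$. If $X\in\B(\cH)$ commutes with every $T_i$, then
some $Z\in\B(\K)$ satisfies
\[
 P_\cH Z=XP_\cH, \qquad \|Z\|=\|X\| \qand
 Z\tilde T_i=\tilde T_iZ \quad (1\le i\le n).
\]
\end{thm}

The proof in \cite{DL} dilates $\tilde T$ further to a row isometry,
applies Popescu's theorem, and compresses the result to $\K$.
To show that the compression commutes with $\tilde T$, it uses the commutant
and the commutator ideal of the non-commutative analytic Toeplitz algebra,
the structure of the isometric dilation of a spherical unitary, and a
lemma of Davie and Jewell \cite{DJ}, which it proves by partitioning the
sphere. Alternatively, the compression can be justified by the theorem
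of Bhat, Bhattacharyya and Dey \cite{BBD} that $\tilde T$ is the maximal
commuting piece of the minimal isometric dilation. That deduction is brief,
but it still needs Popescu's theorem, and the spherical case in \cite{BBD}
rests on a long computation.

We stay on $\K$ and replace the $n$ commutation relations by the single
equation
\begin{equation}\label{E:main}
 \sum_{i=1}^n (Z\tilde T_i-\tilde T_iZ)\tilde T_i^*=0 .
\end{equation}
A lifting of the right norm which solves \eqref{E:main} is found by
repeating one matrix completion and averaging. The equation then forces
each commutator to vanish. On the shifts this is an induction on degree,
and on the spherical summand it comes from a telescoping sum.

The tools are borrowed, although we prove all that we need.
The completion step is Parrott's lemma \cite{Par}, which he applied to
commutant lifting in one variable; see Good \cite{Good} for its use in a
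weighted non-commutative setting. The averaging is the Markov--Kakutani
argument, which Prunaru \cite{Pru} uses in a related way for
spherical isometries. The telescoping sum is an operator version of the
square-increment proof of the Choquet--Deny theorem, as given by
Raugi \cite{Rau}; see \cite{BF} for its earlier history.
Our contribution is the reduction to \eqref{E:main}, which makes these
tools sufficient.

\section{Background}\label{S:back}

We regard a row $T=\big[T_1\ \dots\ T_n\big]$ of operators on $\cH$ as a
map from $\cH^{(n)}$ to $\cH$. It is a \textit{row contraction} if
$TT^*=\sum_i T_iT_i^*\le I$, and it is \textit{commuting} if its entries
commute. A row $S$ on $\cL\supset\cH$ is a \textit{co-extension} of $T$
if $P_\cH S_i=T_iP_\cH$ for every $i$. We write $Y^{(\alpha)}$ for the
direct sum of $\alpha$ copies of $Y$.

The \textit{Drury--Arveson space} $H^2_n$ has the monomials
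$z^k=z_1^{k_1}\cdots z_n^{k_n}$ as an orthogonal basis, with
$\|z^k\|^2=k_1!\cdots k_n!/(k_1+\dots+k_n)!$. Let $M_i$ be multiplication
by $z_i$, and let $M=\big[M_1\ \dots\ M_n\big]$.
Checking on monomials shows that $M_i^*1=0$, and that
\begin{equation}\label{E:Euler}
 M_i^*p=\frac1d\,\frac{\partial p}{\partial z_i}
 \qand \sum_{i=1}^n M_iM_i^*p=p
\end{equation}
for each homogeneous polynomial $p$ of degree $d\ge1$.
So $MM^*$ is the projection onto $\{1\}^\perp$.

A \textit{spherical unitary} is a commuting row $U$ of normal operators
with $UU^*=I$. Its entries generate a commutative C*-algebra (Fuglede's
theorem), so $U_jU_i^*=U_i^*U_j$ for all $i$ and $j$.

The \textit{Arveson dilation} of a commuting row contraction $T$ is its
minimal co-extension of the form
\begin{equation}\label{E:model}
 \tilde T=M^{(\alpha)}\oplus U \quad\text{on}\quad
 \K=(H^2_n)^{(\alpha)}\oplus\N ,
\end{equation}
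where $\alpha$ is a cardinal and $U$ is a spherical unitary on $\N$.
Either summand may be absent, and minimality will play no role.
Note that $\tilde T\tilde T^*=(MM^*)^{(\alpha)}\oplus I$ is a projection.

\section{Commutant Lifting}\label{S:CLT}

We begin by solving \eqref{E:main}. In the application, both of the rows
$S$ and $V$ below will be $\tilde T$, and $B$ will be $XP_\cH$.

\begin{lem}\label{L:average}
Let $S$ be a row contraction on $\cL$ which co-extends a row $T$ on $\cH$.
Let $V$ be a row on $\K$ such that $Q=VV^*$ is a projection, and let
$B:\K\to\cH$ be a contraction with $BV_i=T_iB$ for all $i$.
Then there is a contraction $Z:\K\to\cL$ such that
\[
 P_\cH Z=B \qand ZQ=\sum_{i=1}^n S_iZV_i^* .
\]
\end{lem}

\begin{proof}
The set $\cC=\{Y\in\B(\K,\cL):\|Y\|\le1,\ P_\cH Y=B\}$ is convex and
\wot-compact, and it contains $B$. Put $D=(I-B^*B)^{1/2}$ and
$\Psi(Y)=\sum_iS_iYV_i^*=SY^{(n)}V^*$.

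Let $Y\in\cC$. Then $F=\Psi(Y)$ is a contraction, $F=FQ$ because
$V^*=V^*Q$, and $P_\cH F=\sum_iT_iBV_i^*=BQ$. So for $x\in\K$,
\[
 \|P_\cH^\perp Fx\|^2 \le \|Qx\|^2-\|BQx\|^2=\|DQx\|^2 .
\]
Hence $DQx\mapsto P_\cH^\perp Fx$ extends to a contraction
$W:\K\to\cL\ominus\cH$. Set $Y'=B+WD$. The two terms have orthogonal
ranges, so $\|Y'x\|^2\le\|Bx\|^2+\|Dx\|^2=\|x\|^2$. Thus $Y'\in\cC$, and
\[ Y'Q=P_\cH F+P_\cH^\perp F=\Psi(Y). \]

Repeating this step from $Y_0=B$ gives $Y_k\in\cC$ with
$Y_{k+1}Q=\Psi(Y_k)$. The averages $Z_m=\frac1m(Y_0+\dots+Y_{m-1})$ lie in
$\cC$, and
\[ \|Z_mQ-\Psi(Z_m)\|=\tfrac1m\|(Y_0-Y_m)Q\|\le\tfrac2m . \]
As $\Psi$ is \wot-continuous, any \wot-cluster point $Z$ of $(Z_m)$
has the required properties.
\end{proof}

The next two lemmas recover the commutation relations, one for each kind
of summand in \eqref{E:model}.

\begin{lem}\label{L:shift}
Let $S$ be a commuting row contraction on $\cL$.
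If $A\in\B(H^2_n,\cL)$ satisfies $AMM^*=\sum_iS_iAM_i^*$, then
$AM_j=S_jA$ for all $j$.
\end{lem}

\begin{proof}
We show that $Ap=p(S)A1$ for homogeneous polynomials $p$, by induction on
the degree. This is clear for constants. If $p$ has degree $d\ge1$, then
by \eqref{E:Euler} each $q_i=M_i^*p$ is homogeneous of degree $d-1$, and
$p=MM^*p=\sum_iz_iq_i$. Hence
\[ Ap=\sum_{i=1}^n S_iAq_i=\sum_{i=1}^n S_iq_i(S)A1=p(S)A1 . \]
So $AM_j$ and $S_jA$ agree on the polynomials, which are dense.
\end{proof}

For $S=U$, the following statement is the lemma of Davie and Jewell
\cite[Prop.~2.4]{DJ}, and Magajna \cite[Theorem~4.6]{Mag} treats a pair of
spherical unitaries. The identity \eqref{E:square} in the proof is standard
in the study of fixed points of completely positive maps; see
\cite[Section~1]{Mag}.

\begin{lem}\label{L:sphere}
Let $S$ be a commuting row contraction on $\cL$, and let $U$ be a spherical
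unitary on $\N$. If $A\in\B(\N,\cL)$ satisfies $A=\sum_iS_iAU_i^*$, then
$AU_j=S_jA$ for all $j$.
\end{lem}

\begin{proof}
The map $\Phi(Y)=\sum_iS_iYS_i^*$ on $\B(\cL)$ is positive and contractive.
Put $C_j=AU_j-S_jA$ and $G=\sum_jC_jC_j^*$. On expanding $G$, the hypothesis
shows that each of the two cross terms sums to $-AA^*$. Since $UU^*=I$,
we get
\begin{equation}\label{E:square}
 \Phi(AA^*)-AA^*=G\ge0 .
\end{equation}
Now $S_j$ commutes with every $S_i$, and $U_j$ commutes with every $U_i^*$.
So $C_j=\sum_iS_iC_jU_i^*$; that is, $C_j$ satisfies the same hypothesis
as $A$. Applying \eqref{E:square} with $C_j$ in place of $A$ gives
$\Phi(C_jC_j^*)\ge C_jC_j^*$, whence $\Phi(G)\ge G$.
Therefore, for every $m\ge1$,
\[
 mG\le\sum_{k=0}^{m-1}\Phi^k(G)=\Phi^m(AA^*)-AA^*\le\|A\|^2I .
\]
Thus $G=0$, and every $C_j$ vanishes.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{CLT}}]
We may assume that $\|X\|=1$. The contraction $B=XP_\cH$ satisfies
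$B\tilde T_i=XT_iP_\cH=T_iB$. Lemma~\ref{L:average} with $S=V=\tilde T$
provides a contraction $Z$ on $\K$ such that
\[
 P_\cH Z=XP_\cH \qand
 Z\tilde T\tilde T^*=\sum_{i=1}^n\tilde T_iZ\tilde T_i^* .
\]
The first equation forces $\|Z\|=1$. Each summand in \eqref{E:model} reduces
all of the $\tilde T_i$. So by the second equation, Lemma~\ref{L:shift} applies
to the restriction of $Z$ to each copy of $H^2_n$, and Lemma~\ref{L:sphere}
applies to $Z|_\N$, both with $S=\tilde T$.
Hence $Z\tilde T_j=\tilde T_jZ$ on every summand, and so on $\K$.
\end{proof}

The argument also lifts intertwining operators, as in \cite{DL}, and the
co-extension on the target side may be arbitrary.

\begin{cor}\label{C:intertwine}
Let $T$ and $T'$ be commuting row contractions on $\cH$ and $\cH'$, and let
$X\in\B(\cH',\cH)$ satisfy $XT'_i=T_iX$ for all $i$. Let $V$ on $\K$ be the
Arveson dilation of $T'$, and let $S$ on $\cL$ be any commuting row
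contraction which co-extends $T$. Then some $Z\in\B(\K,\cL)$ satisfies
$P_\cH Z=XP_{\cH'}$, $\|Z\|=\|X\|$ and $ZV_i=S_iZ$ for all $i$.
\end{cor}

\begin{proof}
Normalize $X$ and apply Lemma~\ref{L:average} to $B=XP_{\cH'}$. Then use
Lemmas~\ref{L:shift} and~\ref{L:sphere} on the summands of $\K$, as above.
\end{proof}

\section{The Frazho--Popescu Theorem}\label{S:FP}

The lifting theorem from which \cite{DL} starts is itself a consequence of
Lemma~\ref{L:average}.

\begin{thm}[Frazho, Popescu]
Let $T$ be a row contraction on $\cH$, not necessarily commuting, and let $V$
be a row isometry on $\K$ which co-extends $T$. If $X\in\B(\cH)$ commutes with
every $T_i$, then some $Z\in\B(\K)$ commutes with every $V_i$ and satisfies
$P_\cH Z=XP_\cH$ and $\|Z\|=\|X\|$.
\end{thm}

\begin{proof}
Assume that $\|X\|=1$, and apply Lemma~\ref{L:average} with $S=V$ and
$B=XP_\cH$. This gives a lifting $Z$ of norm one with
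$\sum_i(ZV_i-V_iZ)V_i^*=0$. Since $V_i^*V_j=\delta_{ij}I$, multiplying on the
right by $V_j$ yields $ZV_j=V_jZ$.
\end{proof}

So one construction serves in both settings. In the commuting case,
Lemmas~\ref{L:shift} and~\ref{L:sphere} take the place of the
relations $V_i^*V_j=\delta_{ij}I$.

\end{document}
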